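# The $L^2(N)$-range of the Poisson transform from the mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gimperlein, Krötz, Roncal and Thangavelu proved that, for $\operatorname{Re}\lambda>0$, the Poisson transform of a Riemannian symmetric space maps $L^2(N)$ isomorphically onto a space of eigenfunctions defined by weighted Bergman norms. Their proof of surjectivity rests on the Helgason conjecture and on hyperfunction boundary values. We prove the full theorem without either. We apply the mean value property on a large ball, with one explicit radial weight, and let the radius tend to infinity by dominated convergence.

## 1. Introduction

### 1.1. The theorem

Let $Z=G/K$ be a Riemannian symmetric space of non-compact type, with base point $z_0$ and Cartan involution $\theta$. Here $G$ is a linear semisimple group. One may also take $G$ reductive, as in [GKRT, §2], with no change below.

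Fix an Iwasawa decomposition $G=NAK$, with positive roots $\Sigma^+$, Weyl group $W$ and half sum $\rho$. Put $\bar N=\theta(N)$, $r=\dim\mathfrak a$ and
$$\mathfrak a^-=\{H\in\mathfrak a:\alpha(H)<0\text{ for all }\alpha\in\Sigma^+\}.$$
Define $\mathbf a:G\to A$ by $g\in K\,\mathbf a(g)\,\bar N$. The Haar measure of $N$ is bi-invariant, and $d(axa^{-1})=a^{2\rho}dx$ for $a\in A$. In the coordinates $z=xe^Hz_0$, the invariant measure of $Z$ is $dz=e^{-2\rho(H)}dx\,dH$.

Throughout, $\lambda\in\mathfrak a_{\mathbb C}^*$, $\sigma=\operatorname{Re}\lambda$, and
$$\sigma(\alpha^\vee)>0\qquad(\alpha\in\Sigma^+).$$
The function $P(gz_0)=\mathbf a(g^{-1})^{\lambda+\rho}$ is a joint eigenfunction of the $G$-invariant differential operators on $Z$. Let $\mathcal E$ be the joint eigenspace containing it. The Poisson transform is
$$\mathcal P_\lambda f(z)=\int_N f(x)\,P(x^{-1}z)\,dx,\qquad\text{where } P(x^{-1}gz_0)=\mathbf a(g^{-1}x)^{\lambda+\rho}.$$

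The crown domain $\Xi$ is a connected $G$-invariant open neighbourhood of $Z$ in $G_{\mathbb C}/K_{\mathbb C}$. The function $P$, and indeed every element of $\mathcal E$, extends holomorphically to $\Xi$ [KSt, KSc]. This fact is needed to state the theorem, and we use nothing else about the crown.

Let $\Lambda$ be the component of $0$ in $\{Y\in\mathfrak n:e^{iY}z_0\in\Xi\}$. The map $(n,Y)\mapsto ne^{iY}$ is a diffeomorphism $N\times\mathfrak n\to N_{\mathbb C}$ carrying $dn\,dY$ to Haar measure. Thus $\mathcal T=N\exp(i\Lambda)$ is a domain in $N_{\mathbb C}$. Fix a continuous weight $w:\Lambda\to(0,\infty)$ such that
$$D^2:=\int_\Lambda\Big(\int_N|P(x^{-1}e^{iY}z_0)|\,dx\Big)^2w(Y)\,dY<\infty. \tag{1}$$
This is the hypothesis on the weight in [GKRT]: the inner integral is a constant multiple of their $\|\delta_{\lambda,y}\|_{L^1(N)}$, with $y=e^{iY}$.

For $\phi\in\mathcal E$ and $a\in A$, the function $\phi_a(\zeta)=\phi(\zeta az_0)$ is holomorphic on the tube $a\mathcal Ta^{-1}$. Its weighted Bergman norm is given by
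$$\|\phi_a\|_{\mathcal B_a}^2=\int_{\operatorname{Ad}(a)\Lambda}\int_N|\phi_a(ne^{iY})|^2\,w(\operatorname{Ad}(a)^{-1}Y)\,dn\,dY.$$
Put
$$\|\phi\|=\sup_{a\in A}a^{\sigma-2\rho}\|\phi_a\|_{\mathcal B_a},\qquad \mathcal B=\{\phi\in\mathcal E:\|\phi\|<\infty\}.$$
This is the space called $\mathcal B(\Xi_S,\lambda)$ in [GKRT].

**Theorem A** ([GKRT, Theorem 1.1]). *The map $\mathcal P_\lambda:L^2(N)\to\mathcal B$ is an isomorphism of Banach spaces.*

### 1.2. Previous work

Roncal and Thangavelu [RT] obtained results of this type for real and complex hyperbolic spaces, with particular weights, by Fourier analysis on $N$. To my knowledge, the only previous proof of Theorem A in general is that of [GKRT].

The difficulty is surjectivity. In [GKRT], the Helgason conjecture is used to write $\phi\in\mathcal B$ as the Poisson transform of a hyperfunction. Convergence to boundary values in the sense of hyperfunctions then identifies that hyperfunction with a weak $L^2$-limit.

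The Helgason conjecture was first proved in [K+], through boundary value theory for systems with regular singularities. The more elementary proof in [GKKS] uses Helgason's Paley–Wiener theorem, intertwining operators and Kostant's results on the spherical principal series. For distributional boundary values see [BS, HHP]. For range theorems formulated with $K$-orbits in place of $N$-orbits see [Sj, I, BOS]. None of these results is used here.

### 1.3. What is new

The new contribution is a direct proof of the following real-variable statement, to which surjectivity reduces.

**Theorem B.** *Let $\phi\in\mathcal E$ and suppose that*
$$M(\phi):=\sup_{a\in A}\,a^{\sigma-\rho}\Big(\int_N|\phi(naz_0)|^2dn\Big)^{1/2}<\infty.$$
*Then $\phi=\mathcal P_\lambda f$ for some $f\in L^2(N)$.*

The proof, in Section 4, takes about a page and works in every rank and for complex $\lambda$. It replaces both the Helgason conjecture and the theory of boundary values. It needs no principal series, Fourier analysis or asymptotic expansions, not even those of spherical functions.

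The norm estimates in Section 3 are in substance those of [GKRT]. We prove them in full, so that no result of that paper is assumed.

The idea of deriving a Poisson representation from a mean value property goes back to Furstenberg [F]. Averages over large balls appear in Nelson's proof of Liouville's theorem [Ne] and in Strichartz's work on eigenfunctions [St]. The final weak compactness step is the classical one from Hardy space theory.

## 2. Three standard facts

**(F1) Mean value property** [H, Ch. IV, Prop. 2.4]. Let $\Phi$ be the spherical function in $\mathcal E$. For all $\phi\in\mathcal E$, $g\in G$ and $z\in Z$,
$$\int_K\phi(gkz)\,dk=\phi(gz_0)\,\Phi(z).$$
This expresses the fact that a $K$-invariant joint eigenfunction is determined by its value at $z_0$.

**(F2) The $\mathbf c$-function** [H, Ch. IV, §6]. If $\operatorname{Re}\nu(\alpha^\vee)>0$ for all $\alpha\in\Sigma^+$, then
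$$\mathbf c(\nu)=\int_N\mathbf a(x)^{\nu+\rho}dx$$
converges absolutely and is nonzero. Taking $\nu=\sigma$ and $\nu=2\sigma+\rho$ shows that $\mathbf a^{\sigma+\rho}\in L^1(N)\cap L^2(N)$.

**(F3) The Cartan projection.** Define the continuous map $\kappa:G\to\overline{\mathfrak a^-}$ by $g\in Ke^{\kappa(g)}K$. Note that we use the *negative* chamber. The norm $|\kappa(g)|$ is the distance from $z_0$ to $gz_0$. The triangle inequality holds in the form [Ka, Lemma 2.3]
$$|\kappa(g_1gg_2)-\kappa(g)|\le|\kappa(g_1)|+|\kappa(g_2)|. \tag{2}$$

Moreover, $\log\mathbf a(g)$ lies in the convex hull of $W\kappa(g)$. This is the elementary inclusion in Kostant's convexity theorem [H, Ch. IV, Lemma 6.5 and Thm. 10.5]. We need two consequences:
$$(\sigma+\rho)(\kappa(g))\le(\sigma+\rho)(\log\mathbf a(g))\qquad(g\in G), \tag{3}$$
$$|H|\le|\kappa(xe^H)|\qquad(x\in N,\ H\in\mathfrak a). \tag{4}$$
For (3), note that on each $W$-orbit the dominant form $\sigma+\rho$ is smallest at the point in $\overline{\mathfrak a^-}$. For (4), apply the inclusion to $g=\theta(xe^H)^{-1}=e^H\theta(x)^{-1}$, which has $\mathbf a(g)=e^H$ and $\kappa(g)=\kappa(xe^H)$.

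## 3. The norm estimates

For $\phi\in\mathcal E$, $a\in A$ and $Y\in\Lambda$, define functions on $N$ by
$$u_{a,Y}(n)=a^{\lambda-\rho}\phi(nae^{iY}z_0),\qquad u_a=u_{a,0}.$$
Write $\|\cdot\|_2$ for the norm of $L^2(N)$, so that $M(\phi)=\sup_a\|u_a\|_2$. The substitution $Y\mapsto\operatorname{Ad}(a)Y$ has Jacobian $a^{2\rho}$ and gives
$$\big(a^{\sigma-2\rho}\|\phi_a\|_{\mathcal B_a}\big)^2=\int_\Lambda\|u_{a,Y}\|_2^2\,w(Y)\,dY. \tag{5}$$

**Lemma 1.** *If $f\in L^2(N)$ or $f\in L^\infty(N)$, then $\mathcal P_\lambda f$ is holomorphic on $\Xi$, belongs to $\mathcal E$, and satisfies*
$$a^{\lambda-\rho}\,\mathcal P_\lambda f(naz)=\int_Nf(n\,axa^{-1})\,P(x^{-1}z)\,dx\qquad(n\in N,\ a\in A,\ z\in\Xi). \tag{6}$$
*For $f\in L^2(N)$ we have*
$$\|\mathcal P_\lambda f\|\le D\|f\|_2,\qquad |\mathbf c(\lambda)|\,\|f\|_2\le M(\mathcal P_\lambda f).$$

*Proof.* For $a\in A$ and $\bar n\in\bar N$, the identity $P(\bar naz)=a^{-\lambda-\rho}P(z)$ holds on $Z$, hence on $\Xi$ by analytic continuation. Writing $x=k\,\mathbf a(x)\,\bar n$, we get $P(x^{-1}z)=\mathbf a(x)^{\lambda+\rho}P(k^{-1}z)$. Therefore
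$$|P(x^{-1}z)|\le\mathbf a(x)^{\sigma+\rho}\max_{k\in K}|P(kz)|. \tag{7}$$
By (F2), the integral defining $\mathcal P_\lambda f$ converges absolutely and locally uniformly on $\Xi$. It is thus holomorphic and can be differentiated under the integral sign, so it lies in $\mathcal E$. The substitution $x\mapsto naxa^{-1}$ gives (6).

Now let $f\in L^2(N)$ and $\phi=\mathcal P_\lambda f$. Minkowski's inequality applied to (6) gives
$$\|u_{a,Y}\|_2\le\|f\|_2\int_N|P(x^{-1}e^{iY}z_0)|\,dx. \tag{8}$$
With (1) and (5), this yields $\|\phi\|\le D\|f\|_2$.

Finally, let $a=e^{tH}$ with $H\in\mathfrak a^-$ and $t\to\infty$. Then $axa^{-1}\to1$ for each $x\in N$. By (6), continuity of translation in $L^2(N)$, and dominated convergence,
$$\|u_a-\mathbf c(\lambda)f\|_2\le\int_N\|f(\,\cdot\,axa^{-1})-f\|_2\;\mathbf a(x)^{\sigma+\rho}dx\longrightarrow0. \tag{9}$$
Hence $|\mathbf c(\lambda)|\,\|f\|_2\le M(\phi)$. ∎

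**Lemma 2.** *There is a constant $C$ such that $M(\phi)\le C\|\phi\|$ for all $\phi\in\mathcal E$.*

*Proof.* Fix a compact neighbourhood $U$ of $1$ in $N$. The set $U\exp(i\Lambda)$ is a neighbourhood of $1$ in $N_{\mathbb C}$, and $w$ has a positive lower bound near $0$. The sub-mean value inequality on a small coordinate ball therefore gives a constant $C_0$ such that
$$|F(1)|^2\le C_0\int_\Lambda\int_U|F(xe^{iY})|^2\,dx\;w(Y)\,dY$$
for every holomorphic function $F$ on $\mathcal T$.

Take $F(\zeta)=a^{\lambda-\rho}\phi(na\zeta z_0)$. Then $F(1)=u_a(n)$ and $F(xe^{iY})=u_{a,Y}(n\,axa^{-1})$. Integrate over $n\in N$. By the right invariance of $dn$ and (5),
$$\|u_a\|_2^2\le C_0\operatorname{vol}(U)\int_\Lambda\|u_{a,Y}\|_2^2\,w(Y)\,dY\le C_0\operatorname{vol}(U)\,\|\phi\|^2.$$
The constant does not depend on $a$. ∎

## 4. Surjectivity

For $t>0$, define a $K$-invariant weight on $Z$, supported in the ball of radius $t$ about $z_0$:
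$$\psi_t(hz_0)=t^{-r}\,e^{(\lambda+\rho)(\kappa(h))}\,\chi\{|\kappa(h)|\le t\}\qquad(h\in G).$$
Here $\chi$ denotes an indicator function. In horospherical coordinates this weight will produce the kernel
$$q_t(h,H)=e^{(\lambda+\rho)(\kappa(he^{tH})-tH)}\,\chi\{|\kappa(he^{tH})|\le t\}\qquad(h\in G,\ H\in\mathfrak a).$$
The reason for this choice is that $q_t$ converges to the Poisson kernel and is also dominated by its modulus. To state this precisely, put
$$V=\{H\in\mathfrak a^-:|H|<1\},\qquad B=\{H\in\mathfrak a:|H|\le2\}.$$

**Lemma 3.** *Fix $g\in G$. For $t>|\kappa(g)|$, the function $(x,H)\mapsto q_t(g^{-1}x,H)$ on $N\times\mathfrak a$ vanishes outside $N\times B$. As $t\to\infty$,*
$$q_t(g^{-1}x,H)\longrightarrow\mathbf a(g^{-1}x)^{\lambda+\rho}\,\chi_V(H)$$
*in both $L^1(N\times B)$ and $L^2(N\times B)$.*

*Proof.* Write $h=g^{-1}x$.

*Support.* If $q_t(h,H)\ne0$ and $t>|\kappa(g)|$, then (4) and (2) give
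$$t|H|\le|\kappa(xe^{tH})|\le|\kappa(g)|+|\kappa(he^{tH})|\le2t.$$

*Domination.* Since $A$ normalizes $\bar N$, we have $\mathbf a(he^{tH})=\mathbf a(h)e^{tH}$. So (3) gives
$$|q_t(h,H)|\le\mathbf a(h)^{\sigma+\rho}.$$
By (7) and (F2), the right side belongs to $L^1(N\times B)\cap L^2(N\times B)$. It remains to prove convergence almost everywhere.

*The case $H\in\mathfrak a^-$, $|H|\neq1$.* Write $h=k\,\mathbf a(h)\,\bar n$. Then
$$he^{tH}=k\cdot\mathbf a(h)e^{tH}\cdot\big(e^{-tH}\bar ne^{tH}\big).$$
The last factor tends to $1$, and $\log\mathbf a(h)+tH\in\mathfrak a^-$ for large $t$. By (2),
$$\kappa(he^{tH})=tH+\log\mathbf a(h)+o(1).$$
Hence the exponential factor in $q_t(h,H)$ tends to $\mathbf a(h)^{\lambda+\rho}$, and the indicator equals $\chi_V(H)$ for large $t$.

*The case $\alpha(H)>0$ for some $\alpha\in\Sigma^+$.* Put $\mu=\sigma+\rho$ and $H'=H-\alpha(H)\alpha^\vee\in WH$. Then $\kappa(e^{tH})=\kappa(e^{tH'})$. By (2) and (3),
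$$\mu\big(\kappa(he^{tH})-tH\big)\le t\mu(H')-t\mu(H)+O(1)=-t\,\alpha(H)\,\mu(\alpha^\vee)+O(1).$$
This tends to $-\infty$, so $q_t(h,H)\to0$.

The two cases cover almost every $H$, and dominated convergence completes the proof. ∎

**Proof of Theorem B.**

*Step 1: an exact identity.* For the moment let $\phi$ be any element of $\mathcal E$, and put $v_t(x,H)=u_{\exp(tH)}(x)$. The weight $\psi_t$ is bounded, compactly supported and $K$-invariant, so (F1) gives
$$\int_Z\phi(z)\,\psi_t(g^{-1}z)\,dz=\int_Z\int_K\phi(gkz)\,dk\;\psi_t(z)\,dz=m_t\,\phi(gz_0),$$
where $m_t=\int_Z\Phi\,\psi_t\,dz$ depends on neither $\phi$ nor $g$.

In the integral on the left, substitute $z=xe^{tH}z_0$. Then
$$\begin{aligned}
\phi(z)&=e^{t(\rho-\lambda)(H)}\,v_t(x,H),\\
\psi_t(g^{-1}z)&=t^{-r}e^{t(\lambda+\rho)(H)}\,q_t(g^{-1}x,H),\\
dz&=t^{r}e^{-2t\rho(H)}\,dx\,dH.
\end{aligned}$$
The three prefactors multiply to $1$. By the support statement in Lemma 3,
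$$m_t\,\phi(gz_0)=\int_B\int_Nv_t(x,H)\,q_t(g^{-1}x,H)\,dx\,dH\qquad(t>|\kappa(g)|). \tag{10}$$

*Step 2: the constant.* Apply (10), with $g=1$, to the Poisson transform of the constant function $1$. By (6), this eigenfunction has value $\mathbf c(\lambda)$ at $z_0$, and its $v_t$ is identically $\mathbf c(\lambda)$. Dividing by $\mathbf c(\lambda)$ and using the $L^1$-convergence in Lemma 3, we get
$$m_t=\int_B\int_Nq_t(x,H)\,dx\,dH\longrightarrow m:=\operatorname{vol}(V)\,\mathbf c(\lambda)\ne0.$$

*Step 3: the limit.* Now suppose that $M(\phi)<\infty$. Then
$$\|v_t\|_{L^2(N\times B)}\le\operatorname{vol}(B)^{1/2}M(\phi)\qquad(t>0).$$
Choose $t_j\to\infty$ such that $v_{t_j}$ converges weakly in $L^2(N\times B)$, say to $v$. For each $g$, the other factor in (10) converges in $L^2$-norm by Lemma 3. Therefore
$$m\,\phi(gz_0)=\int_N\Big(\int_Vv(x,H)\,dH\Big)\,\mathbf a(g^{-1}x)^{\lambda+\rho}\,dx\qquad(g\in G).$$
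Thus $\phi=\mathcal P_\lambda f$ with $f=m^{-1}\int_Vv(\cdot,H)\,dH$. By the Cauchy–Schwarz inequality, $f\in L^2(N)$. ∎

**Proof of Theorem A.** By Lemmas 1 and 2, $\mathcal P_\lambda$ maps $L^2(N)$ into $\mathcal B$, and
$$C^{-1}|\mathbf c(\lambda)|\,\|f\|_2\le\|\mathcal P_\lambda f\|\le D\,\|f\|_2.$$
If $\phi\in\mathcal B$, then $M(\phi)<\infty$ by Lemma 2, so $\phi\in\mathcal P_\lambda(L^2(N))$ by Theorem B. Hence $\mathcal P_\lambda$ is a bounded bijection with bounded inverse. In particular, $\mathcal B$ is complete. ∎

## 5. Two by-products

**Other exponents.** Let $1<p\le\infty$, with conjugate exponent $p'$. An eigenfunction $\phi\in\mathcal E$ belongs to $\mathcal P_\lambda(L^p(N))$ if and only if $\sup_a\|u_a\|_{L^p(N)}<\infty$.

Indeed, (F2) with $\nu=p'(\sigma+\rho)-\rho$ gives $\mathbf a^{\sigma+\rho}\in L^{p'}(N)$. So (6) holds for $f\in L^p(N)$, and Minkowski's inequality proves necessity. The convergence in Lemma 3 also holds in $L^{p'}$. Step 3, with a weak-$*$ limit in $L^p(N\times B)$, then proves sufficiency.

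**The norm limit formula.** We also recover [GKRT, Theorem 1.2]. The function $\zeta\mapsto\mathcal P_\lambda1(\zeta z_0)$ is holomorphic on the domain $\mathcal T$ and equals $\mathbf c(\lambda)$ on $N$, so it is constant. That is,
$$\int_NP(x^{-1}e^{iY}z_0)\,dx=\mathbf c(\lambda)\qquad(Y\in\Lambda).$$
Let $\phi=\mathcal P_\lambda f$ with $f\in L^2(N)$, and let $a=e^{tH}$ with $H\in\mathfrak a^-$ and $t\to\infty$. The argument for (9) now gives $u_{a,Y}\to\mathbf c(\lambda)f$ in $L^2(N)$ for every $Y\in\Lambda$. By (8) and (1), dominated convergence applies in (5), and
$$a^{\sigma-2\rho}\|\phi_a\|_{\mathcal B_a}\longrightarrow|\mathbf c(\lambda)|\Big(\int_\Lambda w(Y)\,dY\Big)^{1/2}\|f\|_2.$$

## References

[BS] E. P. van den Ban, H. Schlichtkrull, *Asymptotic expansions and boundary values of eigenfunctions on Riemannian symmetric spaces*, J. Reine Angew. Math. 380 (1987), 108–165.

[BOS] S. Ben Saïd, T. Oshima, N. Shimeno, *Fatou's theorems and Hardy-type spaces for eigenfunctions of the invariant differential operators on symmetric spaces*, Int. Math. Res. Not. 2003, no. 16, 915–931.

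[F] H. Furstenberg, *A Poisson formula for semi-simple Lie groups*, Ann. of Math. 77 (1963), 335–386.

[GKKS] H. Gimperlein, B. Krötz, J. J. Kuit, H. Schlichtkrull, *A Paley–Wiener theorem for Harish-Chandra modules*, arXiv:2010.04464.

[GKRT] H. Gimperlein, B. Krötz, L. Roncal, S. Thangavelu, *Poisson transform and unipotent complex geometry*, arXiv:2206.14088.

[HHP] S. Hansen, J. Hilgert, A. Parthasarathy, *Boundary values of eigenfunctions on Riemannian symmetric spaces*, arXiv:1807.07131.

[H] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[I] A. D. Ionescu, *On the Poisson transform on symmetric spaces of real rank one*, J. Funct. Anal. 174 (2000), 513–523.

[K+] M. Kashiwara, A. Kowata, K. Minemura, K. Okamoto, T. Oshima, M. Tanaka, *Eigenfunctions of invariant differential operators on a symmetric space*, Ann. of Math. 107 (1978), 1–39.

[Ka] F. Kassel, *Proper actions on corank-one reductive homogeneous spaces*, J. Lie Theory 18 (2008), 961–978; arXiv:0807.3980.

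[KSc] B. Krötz, H. Schlichtkrull, *Holomorphic extension of eigenfunctions*, Math. Ann. 345 (2009), 835–841.

[KSt] B. Krötz, R. J. Stanton, *Holomorphic extensions of representations II: Geometry and harmonic analysis*, Geom. Funct. Anal. 15 (2005), 190–245.

[Ne] E. Nelson, *A proof of Liouville's theorem*, Proc. Amer. Math. Soc. 12 (1961), 995.

[RT] L. Roncal, S. Thangavelu, *Holomorphic extensions of eigenfunctions on $NA$ groups*, arXiv:2005.09894.

[Sj] P. Sjögren, *Characterisations of Poisson integrals on symmetric spaces*, Math. Scand. 49 (1981), 229–249.

[St] R. S. Strichartz, *Harmonic analysis as spectral theory of Laplacians*, J. Funct. Anal. 87 (1989), 51–148.
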